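\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{none}[thm]{}
\numberwithin{equation}{thm}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\newcommand{\DM}{\mathrm{DM}}
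\newcommand{\DMeff}{\mathrm{DM}^{\mathrm{eff}}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\LAlb}{\mathrm{LAlb}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\nef}{\mathrm{ne}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}
\title{Nonvanishing of the derived Albanese of cycle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher N\'eron--Severi groups and the higher Picard sheaves of a smooth projective variety are obtained by applying the derived functor of connected components and the derived Albanese functor to its motivic cycle complexes.
We show that in every positive degree the former can have arbitrarily large rank, and that every abelian variety contributes to the latter.
As a consequence, the $q$-th derived unramified cohomology of $\bG_m\otimes\bQ$ is nonzero for every $q\geq 3$.
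\end{abstract}
\maketitle

\section{Introduction}

Barbieri-Viale and Kahn \cite{BVK} attached to every smooth variety $X$ its derived Albanese $\LAlb(X)$, and Park \cite{Park} gave an integral version for the Nisnevich topology.
Both versions sit in a distinguished triangle
\[
\NS^*(X)[1]\to \LAlb(X)\to \Alb(X)\to \NS^*(X)[2],
\]
where $\Alb(X)$ is the Albanese scheme and $\NS^*(X)$ is the Cartier dual of the N\'eron--Severi group.
So the derived Albanese of the motive $M(X)$ is made of classical invariants.
We ask what happens when zero-cycles are replaced by cycles of arbitrary dimension.

Let $\DMeff$ be Voevodsky's category of effective motives over $\bC$ with rational coefficients.
Ayoub and Barbieri-Viale \cite{ABV} constructed left adjoints $L\pi_0$ and $\LAlb$ to the inclusions of the localizing subcategories of $\DMeff$ generated by points and by curves.
For a smooth projective variety $X$ of dimension $d$, set
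\[
\cZ^n(X):=\uHom_{\DMeff}(M(X),\bQ(n)[2n]).
\]
The \emph{higher N\'eron--Severi groups} and the \emph{higher Picard sheaves} of \cite[\S 3]{ABV} are
\[
\NS^n(X,s):=h_s(L\pi_0\,\cZ^n(X))
\quad\text{and}\quad
\Pic^n(X,s):=h_s(\LAlb\,\cZ^n(X)),
\]
where $h_s$ is homology for the homotopy $t$-structure.

The group $\NS^n(X,0)$ consists of the cycles of codimension $n$ modulo algebraic equivalence \cite[Theorem 3.1.4]{ABV}.
For $s>0$, the group $\NS^n(X,s)$ vanishes if $n\leq 1$ or $n\geq d$, and in particular if $d\leq 2$; compare \cite[\S 3]{KS}.
We are not aware of an earlier example of a smooth projective variety for which one of these $\bQ$-vector spaces with $s>0$ is nonzero.
Our main result provides such examples in all degrees.

\begin{thm}[Theorem \ref{6.2}]
\label{1.1}
Suppose $d\geq 4$ and $r\geq 1$ are integers and $A$ is a complex abelian variety.
Then there is a connected smooth projective complex variety $X$ of dimension $d$ with the following properties for every $s\geq 1$.
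\begin{enumerate}
\item If $s+2\leq n\leq d-1$, then $\dim_\bQ \NS^n(X,s)\geq r$.
\item If $s+3\leq n\leq d-1$, then there is a morphism of sheaves $A\to \Pic^n(X,s)$ that is nonzero on every nonzero abelian subvariety of $A$.
\end{enumerate}
\end{thm}

Kahn and Sujatha \cite{KS} introduced the derived functors $R^q_\nr$ of unramified cohomology.
They described $R^q_\nr\bG_m$ by classical invariants for $q\leq 2$.
For $q\geq 3$ they expressed it through the higher N\'eron--Severi groups of one-cycles, which they controlled in dimension at most $2$.
Theorem \ref{1.1} shows that $R_\nr$ has unbounded cohomological amplitude, already on a single sheaf of $\bQ$-vector spaces.

\begin{cor}[Corollary \ref{6.3}]
For $X$ as in Theorem \ref{1.1} and $3\leq q\leq d-1$, the vector space $R^q_\nr(\bG_m\otimes\bQ)(X)$ has dimension at least $r$.
\end{cor}

The range in Theorem \ref{1.1}(1) is the whole range in which the Abel--Jacobi invariant used below can be nonzero, see Remark \ref{3.4}.
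We do not prove that $\NS^n(X,s)$ vanishes for $s\geq n-1\geq 1$.
We also do not prove that a single group $\NS^n(X,s)$ with $s>0$ can have infinite rank.

\begin{none}
\emph{Outline of the proof.}
In Sections 2 and 3, we show that a higher Chow cycle that dies in $\NS^n(X,s)$ has its Abel--Jacobi invariant in the effective part of $H^{2n-s-1}(X,\bQ(n))$.
This extends to positive degrees, and to $\LAlb$, the argument by which Griffiths \cite{Gri} separated algebraic from homological equivalence.

The main task is to find cycles whose invariants are not effective.
Indecomposable cycles in $CH^2(X,1)$ of a surface, such as those of Collino \cite{Col} and M\"uller-Stach \cite{MS}, cannot serve, since for them $n=d$.
Let $E$ be the elliptic curve $v^2=u^3-u$.
In Section 4, we consider smooth projective models of the hypersurfaces
\[
v_1v_2v_3v_4\prod_{j=1}^s\,(y_j-y_j^{-1})=t
\]
in $E^4\times\bG_m^s$.
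We extend to them the product of a codimension two cycle on $E^4$ with the symbol $\{y_1,\ldots,y_s\}$.
This combines Griffiths' idea of restricting a cycle to the members of a pencil with the idea of completing toric symbols, for which see Doran and Kerr \cite{DK}.

In Section 5, we show that on the total space of the pencil the cohomology class of this cycle is nonzero and is represented by a holomorphic form of top degree.
This places its normal function outside the effective part, with no need to compute monodromy groups or Hodge numbers.
Section 6 deduces Theorem \ref{1.1} using the Lefschetz theorems.
\end{none}

\begin{none}
\emph{Notations and convention.}
\begin{enumerate}
\item Schemes are separated and of finite type over $\bC$.
Motives, sheaves with transfers and Hodge structures have rational coefficients unless stated otherwise.
An abelian variety $A$ is identified with the sheaf $A\otimes\bQ$.
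\item Categories of motives are regarded as stable $\infty$-categories.
\item Truncations $\tau_{\geq i}$ and $\tau_{\leq i}$ are indexed homologically.
\item $\Ext^1$ is taken in the category of graded polarizable mixed Hodge structures.
Pure Hodge structures are polarizable, so they form a semisimple category.
\end{enumerate}
\end{none}

\section{Hodge realizations and the derived Albanese}

The purpose of this section is to translate vanishing in $L\pi_0$ and $\LAlb$ into a factorization through a geometric motive.

\begin{none}
\label{2.1}
For a scheme $S$, let $\DM(S)$ be the category of rational motives over $S$, with its six operations \cite{CD}.
If $S$ is smooth, then $\Hom_{\DM(S)}(\bQ,\bQ(n)[i])$ is the motivic cohomology group, which we denote by $H^i_M(S,\bQ(n))$.

By \cite{Tub}, there are symmetric monoidal realization functors $R$ from the constructible objects of $\DM(S)$ to the bounded derived category of mixed Hodge modules on $S$ \cite{Sai}.
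They commute with the six operations and lift the Betti realization.
For a compact object $N$ of $\DMeff$, we set
\[
H_i(N):=H^{-i}(R(N)).
\]
If $Y$ is smooth, then $H_i(M(Y))$ is $H_i(Y,\bQ)$ with its mixed Hodge structure.
\end{none}

\begin{df}
\label{2.2}
A mixed Hodge structure is \emph{effective} if its Hodge numbers $h^{p,q}$ vanish unless $p\leq 0$ and $q\leq 0$.
A pure Hodge structure has a canonical decomposition
\[
H=H^\eff\oplus H^\nef,
\]
where $H^\eff$ is the sum of the effective simple substructures and $H^\nef$ is the sum of the other simple substructures.
\end{df}

\begin{none}
\label{2.3}
Effective mixed Hodge structures are closed under subquotients and extensions.
Hence $H_i(N)$ is effective for every compact $N\in\DMeff$.
Every morphism from an effective mixed Hodge structure to $H^\nef$ is zero.
An injection $H_1\to H_2$ of pure Hodge structures induces a split injection $H_1^\nef\to H_2^\nef$.
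\end{none}

\begin{none}
\label{2.4}
Write $L_0:=L\pi_0$ and $L_1:=\LAlb$, see \cite[Corollary 2.3.3, Theorem 2.4.1]{ABV}.
We view them as endofunctors of $\DMeff$ equipped with units $\mathrm{id}\to L_e$.
They commute with colimits, because each is a left adjoint followed by the inclusion of a localizing subcategory.

By a \emph{test object of level $e$} we mean $P=\bQ$ if $e=0$, and an abelian variety $P$ if $e=1$.
A test object lies in the heart of the homotopy $t$-structure.
It is a direct summand of the motive of a smooth projective curve, so it is compact.
We have $R(P)=V_P[e]$, where $V_P$ is pure of weight $-e$.
\end{none}

\begin{prop}
\label{2.5}
Suppose $N\in\DMeff$ is compact and $e\in\{0,1\}$.
Then $L_eN$ is compact, and the kernel of $H_i(N)\to H_i(L_eN)$ has weights $<-e$ for every $i$.
\end{prop}
\begin{proof}
It is enough to show that the fiber of $N\to L_eN$ is compact and that its homology has weights $<-e$.
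The objects $N$ with this property form a thick subcategory.
Hence we may assume $N=M(Y)$ with $Y$ connected, smooth and projective.

For $e=0$, we have $L_0M(Y)=\bQ$, and the reduced homology of $Y$ has weights $\leq -1$.

For $e=1$, Murre's projectors \cite{Mur,Sch} give a decomposition
\[
M(Y)\simeq \bQ\oplus\Alb^0(Y)\oplus M',
\]
where the homology of $M'$ is that of $Y$ in degrees $\geq 2$.
The unit is an isomorphism on the first two summands.
By \cite[Theorem 9.2.2]{BVK}, $L_1M(Y)$ is an extension of $\Alb(Y)$ by $\NS^*(Y)[1]\simeq\bQ(1)[2]^{\oplus\rho}$, where $\rho$ is the Picard number.
So $L_1M(Y)$ is compact, and comparison of dimensions shows that the only homology of its summand $L_1M'$ is $\bQ(1)^{\oplus\rho}$ in degree $2$.
Thus the fiber of $M'\to L_1M'$ is compact, and its homology has weights $\leq -2$.
\end{proof}

\begin{prop}
\label{2.6}
Suppose $P$ is a test object of level $e$ and $\varphi\colon P[s]\to Z$ is a morphism in $\DMeff$ such that the induced morphism $P\to h_s(L_eZ)$ is zero.
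Then $\varphi$ has a factorization
\[
P[s]\xrightarrow{a}N\to Z
\]
in which $N$ is compact and $H_{s+e}(a)\colon V_P\to H_{s+e}(N)$ is zero.
\end{prop}
\begin{proof}
Since $P$ lies in the heart, the hypothesis says that $P[s]\to\tau_{\leq s}L_eZ$ is zero.
Write $Z$ as a filtered colimit of compact objects.
The functor $\tau_{\leq s}L_e$ commutes with filtered colimits, and $P$ is compact.
Hence $\varphi$ factors through a morphism $a\colon P[s]\to N$, with $N$ compact, such that $P[s]\to\tau_{\leq s}L_eN$ is zero.
It follows that $P[s]\to L_eN$ lifts to $\tau_{\geq s+1}L_eN$.

The object $\tau_{\geq s+1}L_eN$ has a resolution by direct sums of representable sheaves $\bQ^{tr}(Y)$ placed in degrees $\geq s+1$.
This resolution is the filtered union of its subcomplexes involving finitely many summands.
Therefore $P[s]\to L_eN$ factors through such a finite complex $N'$.
We have $H_s(N')=0$, and $H_{s+1}(N')$ is a quotient of a sum of groups $H_0(Y,\bQ)$, so it has weight $0$.
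For both values of $e$, every morphism $V_P\to H_{s+e}(N')$ is therefore zero.

Thus the image of $H_{s+e}(a)$ lies in the kernel of $H_{s+e}(N)\to H_{s+e}(L_eN)$.
This image is pure of weight $-e$, so it vanishes by Proposition \ref{2.5}.
\end{proof}

\section{Abel--Jacobi invariants}

In this section, we give a criterion for a cycle to survive in $\NS^n(X,s)$ or $\Pic^n(X,s)$, and a way to check it in a family.
From now on $s\geq 1$.

\begin{df}
\label{3.1}
Suppose $X$ is smooth and projective, and set $K:=R\Gamma(X,\bQ(n))[2n]$.
Then $H_i(K)=H^{2n-i}(X,\bQ(n))$ is pure of weight $-i$.
A morphism $N\to\cZ^n(X)$ with $N$ compact is the same as a morphism $N\otimes M(X)\to\bQ(n)[2n]$.
It therefore induces a morphism $R(N)\to K$, naturally in $N$.

Let $P$ be a test object of level $e$, and let $\varphi\colon P[s]\to\cZ^n(X)$ be a morphism.
The induced morphism $V_P[s+e]\to K$ is zero on $H_{s+e}$, since the weights $-e$ and $-s-e$ differ.
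Hence it lifts uniquely to $\tau_{\geq s+e+1}K$.
Composing with the projection to $H_{s+e+1}(K)[s+e+1]$ gives
\[
\aj(\varphi)\in\Ext^1\bigl(V_P,H^{2n-s-e-1}(X,\bQ(n))\bigr).
\]
We denote by $\aj^\nef(\varphi)$ its component in the summand $H^{2n-s-e-1}(X,\bQ(n))^\nef$.
For $P=\bQ$, the morphism $\varphi$ is an element of $H_M^{2n-s}(X,\bQ(n))=CH^n(X,s)_\bQ$.
\end{df}

\begin{none}
\label{3.2}
The invariant $\aj$ is linear.
By the uniqueness of the lift, it is compatible with morphisms of test objects of the same level, with pullbacks in $X$, and with products by divisor classes.

We need one more compatibility.
Let $C$ be a connected smooth projective curve, and let $\iota\colon A\to M(C)\simeq\cZ^1(C)$ be a split monomorphism from an abelian variety.
It induces an injection $\iota_*\colon V_A\to H^1(C,\bQ(1))$.
For $z\colon\bQ[s]\to\cZ^n(X)$, consider the external product
\[
z\boxtimes\iota\colon A[s]\to\cZ^{n+1}(X\times C).
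\]
The realization of $z$ lifts to $\tau_{\geq s+1}$, and that of $\iota$ lifts to $\tau_{\geq 1}$.
Their tensor product gives the lift to $\tau_{\geq s+2}$ for $z\boxtimes\iota$.
Hence
\begin{equation}
\label{3.2.1}
\aj(z\boxtimes\iota)=\pm\,\aj(z)\otimes\iota_*,
\end{equation}
with values in the K\"unneth summand $H^{2n-s-1}(X,\bQ(n))\otimes H^1(C,\bQ(1))$.
\end{none}

\begin{thm}
\label{3.3}
In the situation of Definition \ref{3.1}, suppose $\aj^\nef(\varphi)\neq 0$.
Then the morphism $P\to h_s(L_e\cZ^n(X))$ induced by $\varphi$ is nonzero.
\end{thm}
\begin{proof}
Assume it is zero, and take the factorization $P[s]\xrightarrow{a}N\to\cZ^n(X)$ of Proposition \ref{2.6}.
Since $H_{s+e}(a)=0$, the morphism $R(a)$ lifts to $\tau_{\geq s+e+1}R(N)$.
By the uniqueness in Definition \ref{3.1}, $\aj(\varphi)$ is then the image of an element of $\Ext^1(V_P,H_{s+e+1}(N))$ under the morphism
\[
H_{s+e+1}(N)\to H^{2n-s-e-1}(X,\bQ(n)).
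\]
The source is effective, so $\aj^\nef(\varphi)=0$ by \ref{2.3}.
\end{proof}

\begin{rmk}
\label{3.4}
If $s\geq n-1$ or $n\geq\dim X$, then $H^{2n-s-1}(X,\bQ(n))$ is effective.
So for $P=\bQ$, Theorem \ref{3.3} can apply only when $s+2\leq n\leq\dim X-1$.
The extreme case is $n=s+2$ and $\dim X=s+3$, and the other cases will be deduced from it.
\end{rmk}

\begin{prop}
\label{3.5}
Let $B$ be a nonempty open subscheme of $\bA^1$, and let $\pi\colon\cX\to B$ be a smooth projective morphism of relative dimension $m:=s+3$.
Suppose
\[
z\in H^{m+1}_M(\cX,\bQ(m-1))
\]
has a nonzero class in $H^{m+1}(\cX,\bC)$, and suppose this class is represented by a holomorphic $(m+1)$-form.
Then the restriction $z_t$ to the fiber $\cX_t$ satisfies $\aj^\nef(z_t)\neq 0$ for all but countably many $t\in B(\bC)$.
\end{prop}
\begin{proof}
The variation of Hodge structure $\cH:=R^m\pi_*\bQ(m-1)$ has weight $-s-1$.
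The variation $R^{m+1}\pi_*\bQ(m-1)$ has weight $-s\neq 0$, so the section of it defined by $z$ is zero.
We can therefore perform the construction of Definition \ref{3.1} with the realization $\bQ_B\to R\pi_*\bQ(m-1)[m+1]$ of $z$.
It gives an extension of variations of mixed Hodge structure
\[
\nu\colon\quad 0\to\cH\to\cE\to\bQ_B\to 0.
\]
All cohomology objects of $R\pi_*\bQ$ are smooth, so the construction commutes with restriction to points, and $\nu_t=\aj(z_t)$.
The class $[\nu]\in H^1(B,\cH)$ of the underlying extension of local systems maps to the class of $z$ under the injection
\[
H^1(B,\cH)\to H^{m+1}(\cX,\bQ(m-1))
\]
given by the Leray spectral sequence.
In particular $[\nu]\neq 0$.

Call $t$ Hodge generic if every endomorphism of the Hodge structure $\cH_t$ remains a morphism of Hodge structures after parallel transport along any path.
This excludes only countably many $t$.
For such $t$, every parallel transport of $\cH_t^\eff$ is a Hodge substructure with the same Hodge numbers, hence effective.
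Thus $\cH_t^\eff$ is stable under monodromy, and these subspaces at different Hodge generic points correspond under parallel transport.
Taking the orthogonal complement for a polarization, we obtain a decomposition of variations
\[
\cH=\cH^\eff\oplus\cH'
\]
with $\cH'_t=\cH_t^\nef$ at every Hodge generic $t$.

The holomorphic $m$-forms on a fiber have type $(1,1-m)$ in $\cH$, and this type does not occur in $\cH^\eff$.
Hence $\pi_*\Omega^m_{\cX/B}\subset\cH'\otimes\cO_B$.
Let $\Omega$ be a holomorphic $(m+1)$-form representing the class of $z$.
It is a section of
\[
\pi_*\Omega^m_{\cX/B}\otimes\Omega^1_B\subset\cH'\otimes\Omega^1_B,
\]
so it defines an element of $H^1(B,\cH'_\bC)$ through the de Rham complex of the Gauss--Manin connection.
By the de Rham description of the Leray spectral sequence \cite{KO}, this element maps to $\pm[\Omega]$ in $H^{m+1}(\cX,\bC)$.
It follows that $[\nu]$ lies in the summand $H^1(B,\cH')$.
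So the extension
\[
0\to\cH'\to\cE'\to\bQ_B\to 0
\]
obtained by pushing out $\nu$ does not split as an extension of local systems.

Assume that it splits in mixed Hodge structures at uncountably many points $t$.
At each of them, $1$ lifts to a rational vector in $F^0\cE'_t$.
On the universal cover of $B$, the local system $\cE'$ has only countably many flat rational sections.
Hence one such section $\epsilon$ lifting $1$ lies in $F^0$ at uncountably many points.
As $F^0$ is a holomorphic subbundle and $B$ is a curve, $\epsilon$ lies in $F^0$ everywhere.
Such a section is unique, because a rational vector in $F^0\cH'_t$ vanishes, the weight being negative.
Thus $\epsilon$ is invariant under monodromy and splits the extension of local systems, which is a contradiction.
\end{proof}

\section{Construction of cycles}

In this section, we construct a family $\cX\to B$ and a cycle $z$ to which Proposition \ref{3.5} will apply.
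We keep the notation $m=s+3$.

\begin{none}
\label{4.1}
For $1\leq i\leq m+1$, we choose a smooth projective curve $C_i$, a rational function $f_i$ and an involution $\sigma_i$ as follows.
\begin{enumerate}
\item For $i\leq 4$, the curve $C_i$ is the elliptic curve $E$ given by $v^2=u^3-u$, and $f_i:=v$ and $\sigma_i:=[-1]$.
\item For $i\geq 5$, the curve $C_i$ is $\bP^1$ with coordinate $y$, and $f_i:=y-y^{-1}$ and $\sigma_i(y):=y^{-1}$.
\end{enumerate}
Let $Z_i$ and $P_i$ be the reduced divisors of zeros and poles of $f_i$.
In case (1), $Z_i$ consists of the three points of order $2$, and $P_i$ is the origin.
In case (2), $Z_i=\{1,-1\}$ and $P_i=\{0,\infty\}$.
Thus
\[
\mathrm{div}(f_i)=Z_i-e_iP_i,
\]
where $e_i=3$ in case (1) and $e_i=1$ in case (2).
In both cases $\sigma_i$ preserves $P_i$ and fixes every point of $Z_i$.

Set $U_i:=C_i-(Z_i\cup P_i)$, and consider the open immersions
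\[
U_i\xrightarrow{k_i}C_i-P_i\xrightarrow{j_i}C_i.
\]
We define
\[
\cF_i:=j_{i*}k_{i!}\bQ\in\DM(C_i).
\]
Its restriction to $U_i$ is $\bQ$, and its restriction to $Z_i$ is zero.
Finally, set
\[
Y:=\prod_iC_i,\qquad U:=\prod_iU_i,\qquad \cF:=\cF_1\boxtimes\cdots\boxtimes\cF_{m+1}\in\DM(Y).
\]
\end{none}

\begin{none}
\label{4.2}
For $i\geq 5$, the group $\Hom(\bQ,\cF_i(1)[1])$ is the kernel of the restriction map
\[
\cO^*(\bG_m)\otimes\bQ\to\cO^*(Z_i)\otimes\bQ,
\]
because $H^0_M(Z_i,\bQ(1))=0$.
The unit $y^2$ gives an element $\upsilon_i$ of this group, and $\sigma_i$ acts on it by $-1$.

Next let $\delta_0\in H^2_M(E\times E,\bQ(1))$ be the difference between the diagonal and the graph of $[-1]$.
Both $\sigma_1$ and $\sigma_2$ act on it by $-1$.
Let $k\colon E-Z_1\to E$ be the open immersion.
The cone of
\[
k_!\bQ\boxtimes k_!\bQ\to\bQ_{E\times E}
\]
is built equivariantly from the constant motives on $Z_1\times E$, on $E\times Z_2$ and on $Z_1\times Z_2$.
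On each of these three schemes, one of $\sigma_1$ and $\sigma_2$ is the identity.
So their motivic cohomology has no nonzero element on which both involutions act by $-1$.
Hence $\delta_0$ lifts to an element of $\Hom(\bQ,(k_!\bQ\boxtimes k_!\bQ)(1)[2])$ on which both act by $-1$.
Using the adjunction morphism $k_!\bQ\to j_{1*}j_1^*k_!\bQ=\cF_1$ on each factor, we get
\[
\delta\in\Hom\bigl(\bQ,(\cF_1\boxtimes\cF_2)(1)[2]\bigr).
\]
We define
\[
\xi:=\delta\boxtimes\delta\boxtimes\upsilon_5\boxtimes\cdots\boxtimes\upsilon_{m+1}
\in\Hom_{\DM(Y)}\bigl(\bQ,\cF(m-1)[m+1]\bigr).
\]
\end{none}

\begin{none}
\label{4.3}
Let $f:=f_1\cdots f_{m+1}\colon U\to\bG_m$, and let $\Gamma$ be the closure of its graph in $Y\times\bG_m$.
Then $\Gamma$ is projective over $\bG_m$, and the part of $\Gamma$ lying over $U\subset Y$ is isomorphic to $U$.
Choose a projective resolution of $\Gamma$ that is an isomorphism over $U$ and in which the complement of $U$ is a strict normal crossing divisor.
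By generic smoothness, its restriction
\[
\pi\colon\cX\to B
\]
over a suitable nonempty open subscheme $B\subset\bG_m$ is smooth and projective of relative dimension $m$.

Let $p=(p_i)\colon\cX\to Y$ be the projection.
Let $j\colon U_B:=f^{-1}(B)\to\cX$ be the open immersion, and let $D$ be its reduced complement.
The support of $D$ is the union of all $p_i^{-1}(Z_i)$ and $p_i^{-1}(P_i)$.
Since $f$ is a unit on $\cX$, we have an equality of effective divisors
\begin{equation}
\label{4.3.1}
\sum_ip_i^*Z_i=\sum_ie_i\,p_i^*P_i.
\end{equation}
In particular, there are equalities of sets
\begin{equation}
\label{4.3.2}
D=\bigcup_ip_i^{-1}(Z_i)=\bigcup_ip_i^{-1}(P_i).
\end{equation}
\end{none}

\begin{lem}
\label{4.4}
There is an isomorphism $p^*\cF\simeq j_!\bQ$ in $\DM(\cX)$ that is the identity over $U_B$.
\end{lem}
\begin{proof}
We have $p^*\cF=\bigotimes_ip_i^*\cF_i$.
The $i$-th factor vanishes on $p_i^{-1}(Z_i)$, and these closed subsets cover $D$ by \eqref{4.3.2}.
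By the localization property, $p^*\cF$ vanishes on $D$.
Hence the counit $j_!\bQ=j_!j^*p^*\cF\to p^*\cF$ is an isomorphism.
\end{proof}

\begin{df}
\label{4.5}
Let $z\in H^{m+1}_M(\cX,\bQ(m-1))$ be the image of $p^*\xi$ under the morphism
\[
p^*\cF\simeq j_!\bQ\to\bQ.
\]
\end{df}

\section{Cohomology classes of the cycles}

We now verify the two hypotheses of Proposition \ref{3.5} for $z$.
Sheaves in this section are taken in the analytic topology, and $\cF_{i,\bC}$ denotes the Betti realization of $\cF_i$ with complex coefficients.

\begin{none}
\label{5.1}
Set $a_i:=1$ for $i\leq 4$ and $a_i:=0$ for $i\geq 5$, so that $a_i<e_i$ for all $i$.
Consider the complex on $C_i$
\[
\cK_i:=\Omega^\bullet_{C_i}(\log(Z_i+P_i))(-Z_i+a_iP_i)
=\bigl[\cO(-Z_i+a_iP_i)\xrightarrow{d}\Omega^1((a_i+1)P_i)\bigr].
\]
On $C_i-P_i$, it is a resolution of $k_{i!}\bC$.
At a point of $P_i$ with local coordinate $w$, its cohomology is spanned by $1$ and $dw/w$.
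Hence $\cK_i\to Rj_{i*}j_i^*\cK_i$ is a quasi-isomorphism, and $\cK_i$ represents $\cF_{i,\bC}$.

The space $W_i:=H^0(C_i,\cK_i^1)$ has the basis $du/v$, $u\,du/v$ for $i\leq 4$, and the basis $dy/y$ for $i\geq 5$.
The involution $\sigma_i$ acts on $W_i$ by $-1$, and the map $W_i\to H^1(C_i-P_i,\bC)$ is an isomorphism.
\end{none}

\begin{lem}
\label{5.2}
The class of $\xi$ in $H^{m+1}(Y,\cK_1\boxtimes\cdots\boxtimes\cK_{m+1})$ is the class of a global section of the top degree term of the form
\[
\Omega=c\,\eta\otimes\eta\otimes\frac{dy}{y}\otimes\cdots\otimes\frac{dy}{y}\in\bigotimes_iW_i,
\]
where $c\in\bC^*$ and $0\neq\eta\in W_1\otimes W_2$.
\end{lem}
\begin{proof}
The cohomology $H^*(C_i,\cK_i)=H^*(C_i-P_i,Z_i;\bC)$ is concentrated in degree $1$.
There is an exact sequence
\[
H^0(Z_i,\bC)\to H^1(C_i,\cK_i)\to H^1(C_i-P_i,\bC)\to 0,
\]
and $\sigma_i$ acts trivially on its first term.
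Together with \ref{5.1}, this shows that $W_i$ maps isomorphically onto the $(-1)$-eigenspace of $H^1(C_i,\cK_i)$.

Hence the class of $\upsilon_i$ comes from $W_i$, and by the K\"unneth formula the class of $\delta$ comes from an element $\eta\in W_1\otimes W_2$.
The first is nonzero, since its image in $H^1(\bG_m,\bC)$ is a nonzero multiple of $dy/y$.
The second is nonzero, since its image in
\[
H^1(E-P_1,\bC)\otimes H^1(E-P_2,\bC)=H^1(E,\bC)^{\otimes 2}
\]
is twice the middle K\"unneth component of the diagonal.
It remains to take the external product.
\end{proof}

\begin{prop}
\label{5.3}
The $(m+1)$-form on $U_B$ defined by $\Omega$ extends to a holomorphic form on $\cX$, and this form represents the class of $z$ in $H^{m+1}(\cX,\bC)$.
\end{prop}
\begin{proof}
Pullback and wedge product define a morphism of complexes
\[
\mu\colon p^{-1}(\cK_1\boxtimes\cdots\boxtimes\cK_{m+1})\to\Omega^\bullet_\cX(*D)
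\]
to the meromorphic forms with poles along $D$.
Logarithmic forms pull back to logarithmic forms, so the image of $\mu$ is contained in $\Omega^\bullet_\cX(\log D)(-G)$, where
\[
G:=\sum_ip_i^*Z_i-\sum_ia_i\,p_i^*P_i=\sum_i(e_i-a_i)\,p_i^*P_i.
\]
The second equality is \eqref{4.3.1}.
All coefficients $e_i-a_i$ are positive, so $G\geq D$ by \eqref{4.3.2}.
Since $\Omega^\bullet_\cX(\log D)(-D)\subset\Omega^\bullet_\cX$, the morphism $\mu$ takes values in $\Omega^\bullet_\cX$.
In particular $\mu(\Omega)$ is holomorphic.

By Lemma \ref{4.4} and \ref{5.1}, we can view $\mu$ as a morphism $j_!\bC\to\bC$ in the derived category of sheaves on $\cX$.
Such a morphism is determined by its restriction to $U_B$, and there $\mu$ is the identity.
So $\mu$ is the realization of the morphism in Definition \ref{4.5}.
By Lemma \ref{5.2}, the class of $z$ is that of $\mu(\Omega)$.
\end{proof}

\begin{prop}
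\label{5.4}
The class of $z$ in $H^{m+1}(\cX,\bC)$ is nonzero.
\end{prop}
\begin{proof}
The form $\eta$ has a nonzero class in $H^1(E,\bC)^{\otimes 2}$, and $H_1(U_1,\bZ)\to H_1(E,\bZ)$ is surjective.
So there are loops $\gamma_1$ and $\gamma_2$ in $U_1$ with $\int_{\gamma_1\times\gamma_2}\eta\neq 0$.
For $0<\varepsilon<1$, let $S_\varepsilon$ be the circle $|y|=\varepsilon$, and consider the cycle
\[
T_\varepsilon:=\gamma_1\times\gamma_2\times\gamma_1\times\gamma_2\times S_\varepsilon^{\,s}
\]
in $U$.
By Lemma \ref{5.2}, the integral of $\Omega$ over $T_\varepsilon$ is nonzero.

The function $|v|$ has a positive lower bound on $\gamma_1$ and $\gamma_2$, and $|y-y^{-1}|\geq\varepsilon^{-1}-\varepsilon$ on $S_\varepsilon$.
As $s\geq 1$, the minimum of $|f|$ on $T_\varepsilon$ tends to infinity when $\varepsilon\to 0$.
The set $\bG_m-B$ is finite, so $T_\varepsilon$ lies in $U_B\subset\cX$ for small $\varepsilon$.
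Proposition \ref{5.3} now gives the claim.
\end{proof}

\begin{thm}
\label{5.5}
For every $s\geq 1$, there are a connected smooth projective variety $X_s$ of dimension $s+3$ and a cycle $z_s\in CH^{s+2}(X_s,s)_\bQ$ with $\aj^\nef(z_s)\neq 0$.
\end{thm}
\begin{proof}
By Propositions \ref{3.5}, \ref{5.3} and \ref{5.4}, there is a point $t\in B(\bC)$ with $\aj^\nef(z_t)\neq 0$.
Take for $X_s$ a connected component of $\cX_t$ on which this invariant is nonzero.
\end{proof}

\section{Higher N\'eron--Severi groups and higher Picard sheaves}

\begin{lem}
\label{6.1}
Let $H$ be a pure Hodge structure, and let $\nu\in\Ext^1(\bQ,H)$ have a nonzero component in $H^\nef$.
Then for every nonzero abelian variety $A$, the element
\[
\nu\otimes\mathrm{id}\in\Ext^1(V_A,H\otimes V_A)
\]
has a nonzero component in $(H\otimes V_A)^\nef$.
\end{lem}
\begin{proof}
After projecting to a summand, we may assume that $H$ is simple and not effective, and that $\nu\neq 0$.
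By Hodge symmetry, $H$ has a Hodge type $(p,q)$ with $p>0$.
Since $V_A$ has the type $(0,-1)$, the Hodge structure $H\otimes V_A$ is not effective.
Choose a projection $H\otimes V_A\to W$ onto a simple summand that is not effective.
The adjoint morphism $H\to V_A^\vee\otimes W$ is nonzero, hence a split injection.
Under the isomorphism
\[
\Ext^1(V_A,W)\simeq\Ext^1(\bQ,V_A^\vee\otimes W),
\]
the image of $\nu\otimes\mathrm{id}$ corresponds to the image of $\nu$ under this split injection.
So it is nonzero.
\end{proof}

\begin{thm}
\label{6.2}
Suppose $d\geq 4$ and $r\geq 1$ are integers and $A$ is an abelian variety.
Then there is a connected smooth projective variety $X$ of dimension $d$ with the following properties for every $s\geq 1$.
\begin{enumerate}
\item If $s+2\leq n\leq d-1$, then $\dim_\bQ \NS^n(X,s)\geq r$.
\item If $s+3\leq n\leq d-1$, then there is a morphism $A\to \Pic^n(X,s)$ that is nonzero on every nonzero abelian subvariety of $A$.
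\end{enumerate}
\end{thm}
\begin{proof}
Choose a connected smooth projective curve $C$ whose Jacobian has $A$ as an isogeny factor.
This gives a split monomorphism $\iota\colon A\to M(C)$.
With $X_s$ and $z_s$ as in Theorem \ref{5.5}, set
\[
\Pi:=\bP^d\times C\times\prod_{s=1}^{d-3}X_s^{\,r}.
\]
Let $X\subset\Pi$ be a smooth complete intersection of very ample divisors with $\dim X=d$, and let $h$ be an ample class on $X$.
By the weak and hard Lefschetz theorems, $X$ is connected, and the morphism
\begin{equation}
\label{6.2.1}
H^i(\Pi,\bQ)\to H^{i+2l}(X,\bQ(l)),\qquad\alpha\mapsto h^l\cdot\alpha|_X,
\end{equation}
is injective for $0\leq l\leq d-i$.
Fix $s$ with $1\leq s\leq d-3$, and write $H:=H^{s+3}(X_s,\bQ(s+2))$.

(1) Set $l:=n-s-2$, so that $0\leq l\leq d-(s+3)$.
Let $q_1,\ldots,q_r\colon X\to X_s$ be the projections.
For a nonzero vector $(c_1,\ldots,c_r)\in\bQ^r$, consider
\[
\varphi:=\sum_{b=1}^rc_b\,h^l\cdot q_b^*z_s\in CH^n(X,s)_\bQ.
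\]
By \ref{3.2}, $\aj(\varphi)$ is the image of $(c_b\,\aj(z_s))_b$ under a morphism
\[
H^{\oplus r}\to H^{2n-s-1}(X,\bQ(n)).
\]
This morphism is injective by the K\"unneth formula and \eqref{6.2.1}.
Hence $\aj^\nef(\varphi)\neq 0$ by \ref{2.3} and Theorem \ref{5.5}.
Theorem \ref{3.3} shows that $\varphi$ is nonzero in $\NS^n(X,s)$.
So the $r$ cycles $h^l\cdot q_b^*z_s$ are linearly independent there.

(2) Set $l:=n-s-3$, so that $0\leq l\leq d-(s+4)$.
Pull back $z_s\boxtimes\iota$ along a projection $X\to X_s\times C$ and multiply by $h^l$.
This gives a morphism $\psi\colon A[s]\to\cZ^n(X)$, and hence a morphism $A\to\Pic^n(X,s)$.

Let $A'$ be a nonzero abelian subvariety of $A$.
By \ref{3.2}, the invariant of the restriction $\psi'$ of $\psi$ to $A'[s]$ is, up to sign, the image of $\aj(z_s)\otimes\mathrm{id}$ under a morphism
\[
H\otimes V_{A'}\to H\otimes H^1(C,\bQ(1))\to H^{2n-s-2}(X,\bQ(n)).
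\]
This morphism is again injective by the K\"unneth formula and \eqref{6.2.1}.
Lemma \ref{6.1} and \ref{2.3} give $\aj^\nef(\psi')\neq 0$.
By Theorem \ref{3.3} with $e=1$, the morphism $A'\to\Pic^n(X,s)$ is nonzero.
\end{proof}

\begin{cor}
\label{6.3}
For $X$ as in Theorem \ref{6.2} and $3\leq q\leq d-1$, we have
\[
\dim_\bQ R^q_\nr(\bG_m\otimes\bQ)(X)\geq r.
\]
\end{cor}
\begin{proof}
We follow the proof of \cite[Theorem 1]{KS}, which takes place in effective motives with integral coefficients.
Set $G:=\bG_m\otimes\bQ\simeq\bQ(1)[1]$ and $N:=\uHom(\bZ(1)[2],M(X))$.
By \cite[Proposition 2.2]{KS}, there is an exact sequence
\[
H^{q-1}_{Nis}(X,G)\to\Hom(N(1)[2],G[q-1])\to R^q_\nr G(X)\to H^q_{Nis}(X,G).
\]
The outer terms vanish for $q\geq 3$.
By the cancellation theorem \cite{Voe}, the second term is $\Hom(N,\bQ[q-2])$.
Poincar\'e duality identifies $N\otimes\bQ$ with $\cZ^{d-1}(X)$.
The adjunction defining $L\pi_0$ then gives
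\[
R^q_\nr G(X)\simeq\Hom_\bQ\bigl(\NS^{d-1}(X,q-2),\bQ\bigr).
\]
Apply Theorem \ref{6.2}(1) with $s=q-2$ and $n=d-1$.
\end{proof}

\end{document}
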